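\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\P{{\mathcal P}}
\def\kk{{\mathfrak k}}
\def\mm{{\mathfrak m}}
\def\gr{{\rm gr}}
\def\inn{{\rm in}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Valuation semigroups in dimension two]{A short proof of the classification of valuation semigroups of two dimensional regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cutkosky and Vinh which determines the semigroups and residue fields of the valuations dominating a complete regular local ring of dimension two. We also obtain their description of the semigroups when the ring is not complete. Both directions of the proof come from reduction modulo one regular parameter, and one argument covers all ranks, characteristics and residue fields.
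\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a valuation dominating a Noetherian local domain $(R,\mm_R)$, and let $(V_\nu,\mm_\nu)$ be its valuation ring. Two basic invariants of $\nu$ are the semigroup
$$
S^R(\nu)=\{\nu(f)\mid 0\ne f\in R\}
$$
and the extension $V_\nu/\mm_\nu$ of the residue field $\kk=R/\mm_R$. When $R$ is regular of dimension two, Spivakovsky \cite{S} found the possible semigroups for algebraically closed $\kk$. Cutkosky and Vinh \cite{CV} removed all restrictions on $\kk$, and determined which semigroups and residue fields occur together. The purpose of this paper is to give a simpler proof of their results.

All semigroups will contain $0$. For $\Lambda\in\NN\cup\{\infty\}$ we put $I=\{i\in\NN\mid i\le\Lambda\}$ and $I_+=I\setminus\{0\}$. Given elements $\beta_i$, $i\in I$, of a totally ordered abelian group, we write $G(\beta_0,\ldots,\beta_i)$ for the group generated by $\beta_0,\ldots,\beta_i$, and
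$$
\overline n_i=[G(\beta_0,\ldots,\beta_i):G(\beta_0,\ldots,\beta_{i-1})].
$$
Given elements $\alpha_i$, $i\in I_+$, of an extension field of $\kk$, we write
$$
d_i=[\kk(\alpha_1,\ldots,\alpha_i):\kk(\alpha_1,\ldots,\alpha_{i-1})].
$$
The main theorem is the following. It is proven in Section \ref{SecComplete}.

\begin{Theorem}[Theorem 1.1 of \cite{CV}]\label{ThmA}
Let $R$ be a two dimensional complete regular local ring with residue field $\kk$, let $S$ be a semigroup of nonnegative elements of a totally ordered abelian group, and let $L/\kk$ be a field extension. There is a valuation $\nu$ dominating $R$ with $S^R(\nu)=S$ and $V_\nu/\mm_\nu\cong L$ over $\kk$ if and only if, for some $1\le\Lambda\le\infty$, there are nonzero $\beta_i\in S$ for $i\in I$ and $\alpha_i\in L$ for $i\in I_+$ with the following properties.
\begin{enumerate}
\item[1)] The $\beta_i$ generate $S$, and the $\alpha_i$ generate the field $L$ over $\kk$.
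\item[2)] For $1\le i<\Lambda$, both $\overline n_i$ and $d_i$ are finite, and
$\beta_{i+1}>\overline n_id_i\beta_i>\beta_i$.
\item[3)] If $\Lambda<\infty$, then either $\overline n_\Lambda=\infty$ and $d_\Lambda=1$, or $\overline n_\Lambda<\infty$ and $d_\Lambda=\infty$.
\end{enumerate}
\end{Theorem}

For the semigroup alone, completeness is not needed. The next theorem is proven in Section \ref{SecGeneral}.

\begin{Theorem}[Theorem 1.2 of \cite{CV}]\label{ThmB}
Let $R$ be a two dimensional regular local ring, and let $S$ be a semigroup of nonnegative elements of a totally ordered abelian group. Then $S=S^R(\nu)$ for some valuation $\nu$ dominating $R$ if and only if, for some $1\le\Lambda\le\infty$, $S$ has nonzero generators $\beta_i$, $i\in I$, such that $\overline n_i<\infty$ and $\beta_{i+1}>\overline n_i\beta_i$ for $1\le i<\Lambda$.
\end{Theorem}

The proof in \cite{CV}, which is the only one we know in this generality, builds a generating sequence from minimal polynomials by a simultaneous induction on four statements. It then uses a rewriting procedure with coefficient sets to expand elements of $R$, and treats rank one and three cases of rank two separately. For the converse, the rewriting procedure is used again to check that a certain function is multiplicative.

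We replace these steps by two lemmas. Fix a regular parameter $x$, and let $\delta(f)$ be the order of $f$ in the discrete valuation ring $R/xR$. The first lemma (Lemma \ref{LemBasis}) says that elements of largest value for a given $\delta$ provide a basis of the associated graded ring $\gr_\nu(R)$ over $\kk[\inn_\nu(x)]$. The generating sequence is chosen among these elements, and the inequalities of Theorem \ref{ThmA} follow from their maximality. The second lemma (Lemma \ref{LemCyclic}) is used for the converse. We write down the ideals $F_\gamma$ which should be the valuation ideals, and show that $F_\gamma/xF_{\gamma-\beta_0}$ is a cyclic module. This identifies the associated graded ring with a domain given in advance, so multiplicativity is automatic. The facts about $R$ which we use are that $R/xR$ is a discrete valuation ring, Krull's intersection theorem and, in the last section only, that height one primes are principal.

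Several of the ideas have a long history. Generating sequences descend from the key polynomials of MacLane \cite{M}, and the elements $P_i$ of Section \ref{SecConstr} have the same form as those in \cite{CV}. Bases adapted to $x$ were used for plane branches by Ap\'ery \cite{Ap} and Angerm\"uller \cite{An}; see \cite{BDF}. Monic polynomials of largest value in a given degree appear in Seidenberg's method \cite{Se}, as presented by Garc\'ia Barroso and P{\l}oski \cite{GP}, and in Okutsu's construction of integral bases \cite{O}, \cite{GMN}. Lemma \ref{LemBasis} is a version of these ideas for a ring which need not be a polynomial or power series ring. Linear algebra over the field generated by one element is used in a similar spirit in proofs of the Abhyankar--Moh theorem \cite{Ri}, \cite{ML}. Obtaining a valuation by adding terms of higher weight to the equations of a graded domain is Teissier's idea of overweight deformation \cite{T}. Other approaches to valuations in dimension two, through key polynomials or infinitely near points, can be found in \cite{FJ} and \cite{Sh}. No result from these papers is used in our proofs.

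\section{Preliminaries}\label{SecPrel}

Let $\Gamma$ be a totally ordered abelian group. By a graded domain we mean a domain $A=\bigoplus_{\gamma\ge0}A_\gamma$, graded by $\Gamma$, with $A_0=\kk$. Let $S(A)$ be the semigroup of those $\gamma$ with $A_\gamma\ne0$. Let $L(A)$ be the field of fractions $a/b$, where $a$ and $b\neq 0$ lie in the same $A_\gamma$.

If $\nu$ dominates $R$, let $\P_\gamma$ and $\P_\gamma^+$ be the ideals of elements of $R$ of value $\ge\gamma$ and $>\gamma$ respectively. Then $\gr_\nu(R)=\bigoplus_\gamma\P_\gamma/\P_\gamma^+$ is a graded domain. The class of $f\ne0$ in degree $\nu(f)$ is denoted by $\inn_\nu(f)$. We have
\begin{equation}\label{eqSL}
S(\gr_\nu(R))=S^R(\nu),\qquad L(\gr_\nu(R))\cong V_\nu/\mm_\nu,
\end{equation}
where $\inn_\nu(f)/\inn_\nu(g)$ corresponds to the residue of $f/g$ when $\nu(f)=\nu(g)$. The semigroup $S^R(\nu)$ is well ordered, since $R$ is Noetherian and the ideals $\P_\gamma$, $\gamma\in S^R(\nu)$, are distinct.

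Suppose that $t_i$, $i\in I$, are nonzero homogeneous elements of a graded domain $A$, of positive degrees $\beta_i$. Inside the quotient field of $A$, put
$$
E_i=\kk(t_0,\ldots,t_i),\qquad n_i=[E_i:E_{i-1}],\qquad N_0=1,\qquad N_i=n_1\cdots n_i.
$$
If $n_1,\ldots,n_{i-1}$ are finite, each integer $0\le m<N_i$ has a unique expression $m=\sum_{j=1}^i m_jN_{j-1}$ with digits $0\le m_j<n_j$. We write
$$
t^{[m]}=t_1^{m_1}\cdots t_i^{m_i},
$$
and define $P^{[m]}$ by the same exponents for any other sequence $P_1,P_2,\ldots$. The element $t_0$ is transcendental over $\kk$. By the tower law, the $t^{[m]}$ with $m<N_i$ are linearly independent over $E_0$, and they form a basis of $E_i$ over $E_0$ when $N_i<\infty$.

\begin{Definition}\label{DefAdm}
The sequence $\{t_i\}_{i\in I}$ is admissible if $\Lambda\ge1$,
$$
1<n_i<\infty\quad\mbox{and}\quad\beta_{i+1}>n_i\beta_i\quad\mbox{for }1\le i<\Lambda,
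$$
and $n_\Lambda=\infty$ if $\Lambda<\infty$.
\end{Definition}

For an admissible sequence, $t^{[m]}$ is defined for all $m\in\NN$. An immediate induction on $i$ gives
\begin{equation}\label{eqDigits}
\sum_{j=1}^i(n_j-1)\beta_j<n_i\beta_i<\beta_{i+1}\qquad\mbox{for }1\le i<\Lambda.
\end{equation}

The following lemma, which is the usual degree formula for graded fields, connects admissibility with Theorem \ref{ThmA}.

\begin{Lemma}\label{LemDegree}
Let $\{t_i\}_{i\in I}$ be any sequence of nonzero homogeneous elements of positive degrees $\beta_i$. If $\overline n_i<\infty$, choose a Laurent monomial $U_i$ in $t_0,\ldots,t_{i-1}$ of degree $\overline n_i\beta_i$, and put $\alpha_i=t_i^{\overline n_i}/U_i$. If $\overline n_i=\infty$, put $\alpha_i=1$. Then for $i\in I_+$,
$$
L(\kk[t_0,\ldots,t_i])=\kk(\alpha_1,\ldots,\alpha_i)\qquad\mbox{and}\qquad n_i=\overline n_id_i.
$$
\end{Lemma}

\begin{proof}
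In a Laurent monomial of degree zero in $t_0,\ldots,t_i$, the exponent of $t_i$ is a multiple of $\overline n_i$, and is zero if $\overline n_i=\infty$. By induction on $i$, such a monomial is a Laurent monomial in $\alpha_1,\ldots,\alpha_i$. Dividing the numerator and denominator of a fraction by a monomial of their common degree, we obtain the first formula.

If $\overline n_i$ and $d_i$ are finite, the minimal polynomial of $\alpha_i$ shows that $n_i\le\overline n_id_i$. Conversely, suppose that $n_i<\infty$. There is a relation $\sum_{j=0}^{n_i}b_jt_i^j=0$ with $b_j\in\kk[t_0,\ldots,t_{i-1}]$ and $b_0\ne0$. Passing to a homogeneous component, we may assume that it is homogeneous. Then $j\beta_i\in G(\beta_0,\ldots,\beta_{i-1})$ whenever $b_j\ne0$. Hence $\overline n_i$ is finite and divides all such $j$, and
$$
\sum_s\frac{b_{s\overline n_i}U_i^s}{b_0}\,\alpha_i^s=0.
$$
This is a nontrivial equation for $\alpha_i$ over $\kk(\alpha_1,\ldots,\alpha_{i-1})$ of degree at most $n_i/\overline n_i$. Thus $\overline n_id_i\le n_i$.
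\end{proof}

\section{Extremal elements of a two dimensional regular local ring}\label{SecExt}

From now on, $R$ is a regular local ring of dimension two, with residue field $\kk$ and regular parameters $x,y$. Let $\delta(f)\in\NN\cup\{\infty\}$ be the order of $f$ in the discrete valuation ring $R/xR$. Then $\delta(fg)=\delta(f)+\delta(g)$, $\delta(y)=1$, and
\begin{equation}\label{eqDiv}
\mbox{if $\delta(f)=\delta(g)<\infty$, then $f=ug+xh$ with $u$ a unit and $h\in R$.}
\end{equation}

In this section and the next, $\nu$ is a valuation dominating $R$, and $t_0=\inn_\nu(x)$. We say that $f\in R\setminus xR$ is \emph{extremal} if $\nu(f)\ge\nu(g)$ for all $g$ with $\delta(g)=\delta(f)$.

\begin{Lemma}\label{LemBasis}
Let $D$ be the set of the numbers $\delta(f)$ for $f$ extremal. For each $m\in D$, let $M_m$ be any extremal element with $\delta(M_m)=m$.
\begin{enumerate}
\item[1)] If $m\in D$ and $\delta(f)<m$, then $\nu(f)<\nu(M_m)$.
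\item[2)] The $\inn_\nu(M_m)$, $m\in D$, form a basis of $\gr_\nu(R)$ as a $\kk[t_0]$-module.
\item[3)] If $f\notin xR$ is not extremal, then $\inn_\nu(f)$ is a $\kk[t_0]$-linear combination of the $\inn_\nu(M_m)$ with $m<\delta(f)$.
\item[4)] Suppose that $N\le\infty$, that $\delta(Q_m)=m$ for $0\le m<N$, and that the $\inn_\nu(Q_m)$ are linearly independent over $\kk[t_0]$. Then every $Q_m$ is extremal.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) We have $\nu(f)<\nu(y^{m-\delta(f)}f)\le\nu(M_m)$.

2) We show by induction on $\nu(f)\in S^R(\nu)$ that $\inn_\nu(f)$ is in the span of the $\inn_\nu(M_m)$. If $f=xh$, then $\inn_\nu(f)=t_0\inn_\nu(h)$ and $\nu(h)<\nu(f)$, so we are done. Otherwise let $m=\delta(f)$. If $f$ is extremal, put $g=M_m$. If it is not, choose $g$ with $\delta(g)=m$ and $\nu(g)>\nu(f)$. Write $f=ug+xh$ as in (\ref{eqDiv}). Both terms lie in $\P_{\nu(f)}$. In degree $\nu(f)$, the class of $ug$ is zero or a scalar multiple of $\inn_\nu(M_m)$, and the class of $xh$ is zero or is $t_0\inn_\nu(h)$ with $\nu(h)<\nu(f)$. This completes the induction.

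If the $\inn_\nu(M_m)$ were dependent, there would be a homogeneous relation $\sum c_mt_0^{a_m}\inn_\nu(M_m)=0$ with nonzero $c_m\in\kk$. After cancelling a power of $t_0$, we have $a_m=0$ for some $m$. There is only one such $m$, since the $\nu(M_m)$ are distinct by 1). Lifting the relation to $R$ gives $\nu(uM_m+xh)>\nu(M_m)$ for some unit $u$ and some $h\in R$. As $\delta(uM_m+xh)=m$, this contradicts the extremality of $M_m$.

3) By 2), $\inn_\nu(f)$ is a combination of the $\inn_\nu(M_m)$ with $\nu(M_m)\le\nu(f)$. For these $m$ we have $m\le\delta(f)$ by 1), and $m\ne\delta(f)$ since $f$ is not extremal.

4) By induction, $Q_0,\ldots,Q_{m-1}$ are extremal, so we may take them as $M_0,\ldots,M_{m-1}$. Then $Q_m$ is extremal by 3).
\end{proof}

The next lemma is our only use of completeness. It is an instance of the linear compactness of complete Noetherian local rings (see \cite{W}), and we include the standard argument.

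\begin{Lemma}\label{LemExist}
If $R$ is complete, then $D=\NN$.
\end{Lemma}

\begin{proof}
Fix $m$, and let $W=\{\nu(f)\mid\delta(f)=m\}$. By (\ref{eqDiv}), the sets
$$
C_\gamma=(y^m+xR)\cap\P_\gamma,\qquad\gamma\in W,
$$
are nonempty, so they form a decreasing family of cosets of ideals. Since $R/\mm_R^s$ is Artinian, $C_\gamma+\mm_R^s$ is equal to a fixed coset $B_s$ for all sufficiently large $\gamma\in W$. Then $B_s=B_{s+1}+\mm_R^s$, so we can choose successively $f_s\in B_s$ with $f_{s+1}-f_s\in\mm_R^s$. The limit $f$ of the $f_s$ lies in $B_s\subset C_\gamma+\mm_R^s$ for all $s$ and all $\gamma\in W$. By Krull's intersection theorem, $f$ lies in every $C_\gamma$. Thus $f$ is extremal and $\delta(f)=m$.
\end{proof}

\section{The algorithm}\label{SecAlg}

Put $P_0=x$. Suppose that $P_0,\ldots,P_i$ have been chosen. Let $t_j=\inn_\nu(P_j)$ and $\beta_j=\nu(P_j)$, and use the notation of Section \ref{SecPrel}. If $N_i$ is finite and belongs to $D$, let $P_{i+1}$ be any extremal element with $\delta(P_{i+1})=N_i$. Otherwise stop, and put $\Lambda=i$. If we never stop, put $\Lambda=\infty$.

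\begin{Theorem}\label{ThmAlg}
The sequence $\{P_i\}_{i\in I}$ has the following properties.
\begin{enumerate}
\item[1)] For $i\in I$ and $m<N_i$, $P^{[m]}$ is extremal and $\delta(P^{[m]})=m$.
\item[2)] $n_i>1$ for $i\in I_+$, and $n_i<\infty$ and $\beta_{i+1}>n_i\beta_i$ for $1\le i<\Lambda$.
\item[3)] If $\Lambda=\infty$ or $N_\Lambda=\infty$, then $\{t_i\}$ is admissible and generates $\gr_\nu(R)$ as a $\kk$-algebra. This is always the case when $R$ is complete.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $\delta(P_j)=N_{j-1}$ for $j\ge1$, we have $\delta(P^{[m]})=m$. The initial forms $t^{[m]}$ are linearly independent over $E_0$, so 1) follows from 4) of Lemma \ref{LemBasis}.

Let $0\le i<\Lambda$, so that $N_i<\infty$. In Lemma \ref{LemBasis} we may take $M_m=P^{[m]}$ for $m<N_i$. The initial forms of these elements span $E_i$ over $E_0$. So by 2) of that lemma, an extremal element $f$ with $\delta(f)=N_i$ has $\inn_\nu(f)\notin E_i$. In particular $t_{i+1}\notin E_i$, which means that $n_{i+1}>1$. On the other hand, for $i\ge1$ we have $\delta(P_i^{n_i})=N_i$ and $\inn_\nu(P_i^{n_i})\in E_i$. Hence $P_i^{n_i}$ is not extremal, which means that $n_i\beta_i<\beta_{i+1}$. This proves 2).

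Under the assumption of 3), the sequence is admissible by 2), and we may take $M_m=P^{[m]}$ for all $m\in\NN$. Then the $t_i$ generate $\gr_\nu(R)$ by 2) of Lemma \ref{LemBasis}. If $R$ is complete, the algorithm can only stop with $N_\Lambda=\infty$, by Lemma \ref{LemExist}.
\end{proof}

\section{Valuations with a given associated graded ring}\label{SecConstr}

In this section we prove the converse of Theorem \ref{ThmAlg}. The ring $R$ need not be complete.

\begin{Theorem}\label{ThmConstr}
Suppose that $A$ is a graded domain which is generated as a $\kk$-algebra by an admissible sequence $\{t_i\}_{i\in I}$. Then there is a valuation $\nu$ dominating $R$ such that $\gr_\nu(R)\cong A$ as graded $\kk$-algebras.
\end{Theorem}

Let $w_m$ be the degree of $t^{[m]}$. By (\ref{eqDigits}), $w_m<n_i\beta_i$ for $m<N_i$ and $1\le i<\Lambda$. Comparing the highest digit in which two integers differ, we also see from (\ref{eqDigits}) that
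$$
0=w_0<w_1<w_2<\cdots.
$$

For $1\le i<\Lambda$, express $t_i^{n_i}$ in the basis $\{t^{[m]}\mid m<N_i\}$ of $E_i$ over $\kk(t_0)$. Clear denominators, take a homogeneous component in which the coefficient of $t_i^{n_i}$ is nonzero, and divide by this coefficient. We obtain
\begin{equation}\label{eqRel}
t_i^{n_i}=\sum_m c_{i,m}t_0^{a_{i,m}}t^{[m]},
\end{equation}
where $m$ runs over some of the integers less than $N_i$, $0\ne c_{i,m}\in\kk$, $a_{i,m}\in\ZZ$ and $a_{i,m}\beta_0+w_m=n_i\beta_i$. Since $w_m<n_i\beta_i$, all the $a_{i,m}$ are \emph{positive}.

Equation (\ref{eqRel}) is monic of degree $n_i$ in $t_i$, with coefficients in $\kk[t_0,\ldots,t_{i-1}]$. So the $\kk$-algebra defined by generators $t_i$ and relations (\ref{eqRel}) is spanned by the monomials $t_0^at^{[m]}$ with $a,m\in\NN$. These are linearly independent in $A$. Hence they form a $\kk$-basis of $A$, and (\ref{eqRel}) is a presentation of $A$.

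Lift each $c_{i,m}$ to a unit $\tilde c_{i,m}\in R$, and define $P_0=x$, $P_1=y$ and
\begin{equation}\label{eqP}
P_{i+1}=P_i^{n_i}-\sum_m\tilde c_{i,m}x^{a_{i,m}}P^{[m]}\qquad\mbox{for }1\le i<\Lambda.
\end{equation}
Then $P_{i+1}\equiv P_i^{n_i}$ modulo $x$, so $P^{[m]}\equiv y^m$ modulo $x$ for all $m$.

Give the formal monomial $\prod P_i^{e_i}$ the weight $\sum e_i\beta_i$. For $\gamma\in\Gamma$, let $F_\gamma$ and $F_\gamma^+$ be the ideals of $R$ generated by the monomials of weight $\ge\gamma$ and $>\gamma$ respectively. This is a multiplicative filtration with $F_0=R$ and $F_0^+=\mm_R$. The $\kk$-algebra $\gr_F(R)=\bigoplus F_\gamma/F_\gamma^+$ is generated by the classes of the $P_i$ in degree $\beta_i$. These classes satisfy (\ref{eqRel}), because $\beta_{i+1}>n_i\beta_i$. So there is a graded surjection
$$
\varphi:A\rightarrow\gr_F(R)
$$
taking $t_i$ to the class of $P_i$.

\begin{Lemma}\label{LemCyclic}
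Let $\gamma\in\Gamma$.
\begin{enumerate}
\item[1)] If $r$ is the least integer with $w_r\ge\gamma$, then $F_\gamma=P^{[r]}R+xF_{\gamma-\beta_0}$. If there is no such integer, then $F_\gamma=xF_{\gamma-\beta_0}$.
\item[2)] Suppose that $uP^{[m]}+xg\in F_\gamma$, where $g\in R$ and $u$ is a unit or zero. Then $w_m\ge\gamma$ if $u\ne0$, and $g\in F_{\gamma-\beta_0}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) The ideal $J=xF_{\gamma-\beta_0}$ is contained in $F_\gamma$, and contains every monomial of weight $\ge\gamma$ which involves $P_0$. Let $Q=\prod_{i\ge1}P_i^{e_i}$ have weight $\ge\gamma$, and put $m=\sum e_iN_{i-1}$. If $e_i\ge n_i$ for some $i$, replace a factor $P_i^{n_i}$ by $P_{i+1}$. By (\ref{eqP}), this does not change $Q$ modulo $J$. It raises the weight, preserves $m$, and lowers $\sum e_i$. After finitely many such steps we find that
$$
Q\equiv P^{[m]}\bmod J\qquad\mbox{and}\qquad w_m\ge\gamma.
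$$
In particular $r$ exists and $m\ge r$. The same argument applies to the monomial $P_1^{m-r}P^{[r]}$, which is therefore also congruent to $P^{[m]}$. Thus $Q\in P^{[r]}R+J$.

2) If $r$ does not exist, then $F_\gamma=xF_{\gamma-\beta_0}$ and the statement is clear. Otherwise, the image of $F_\gamma$ in $R/xR$ is generated by $y^r$. So if $u\ne0$, then $m\ge r$ and $w_m\ge\gamma$. In either case $xg\in F_\gamma$, and we can write $xg=bP^{[r]}+xh$ with $b\in R$ and $h\in F_{\gamma-\beta_0}$. The prime element $x$ does not divide $P^{[r]}$, so it divides $b$. Hence $g=(b/x)P^{[r]}+h\in F_{\gamma-\beta_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConstr}]
By (\ref{eqDiv}), every element of $R$ has the form $uP^{[m]}+xg$ with $u$ a unit or zero. Repeating this, we give each $f\in R$ an expansion
\begin{equation}\label{eqExp}
f=\sum_{a\ge0}u_ax^aP^{[m_a]},\qquad\mbox{each $u_a$ a unit or zero},
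\end{equation}
in the sense that $f$ is congruent modulo $x^s$ to the sum of the terms with $a<s$, for all $s$. For any such expansion,
\begin{equation}\label{eqCrit}
f\in F_\gamma\quad\mbox{if and only if}\quad a\beta_0+w_{m_a}\ge\gamma\mbox{ whenever }u_a\ne0.
\end{equation}
Indeed, ``only if'' follows by repeated use of 2) of Lemma \ref{LemCyclic}, and ``if'' holds because $\bigcap_s(F_\gamma+x^sR)=F_\gamma$ by Krull's intersection theorem.

Suppose that $f\ne0$, so that some $u_a\ne0$. The weights $a\beta_0+w_{m_a}$ of the nonzero terms have a minimum. To see this, choose a nonzero term for which $m_a$ is least; all later nonzero terms have larger weight. Let $\nu(f)$ be this minimum. By (\ref{eqCrit}), $\nu(f)$ is the largest $\gamma$ such that $f\in F_\gamma$.

A nonzero element $\xi\in A_\gamma$ is a $\kk$-linear combination of monomials $t_0^at^{[m]}$ with $a\beta_0+w_m=\gamma$. Each $a$ occurs at most once, since the $w_m$ are distinct. Lifting the nonzero coefficients to units, we obtain a finite sum $f$ of the form (\ref{eqExp}) which represents $\varphi(\xi)$. By (\ref{eqCrit}), $f\notin F_\gamma^+$. Thus $\varphi$ is an isomorphism.

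Since $\gr_F(R)\cong A$ is a domain, $\nu(fg)=\nu(f)+\nu(g)$. Since the $F_\gamma$ are ideals, $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$. So $\nu$ extends to a valuation of the quotient field of $R$, with $\P_\gamma=F_\gamma$ and $\P_\gamma^+=F_\gamma^+$. It dominates $R$, and $\gr_\nu(R)\cong A$.
\end{proof}

\section{Semigroups and residue fields on a complete regular local ring}\label{SecComplete}

We now prove Theorem \ref{ThmA}.

Suppose that $\nu$ dominates the complete ring $R$. By Theorem \ref{ThmAlg}, $\gr_\nu(R)$ is generated by an admissible sequence $\{t_i\}$. Let $\beta_i$ be the degree of $t_i$, and define $\alpha_i$ as in Lemma \ref{LemDegree}. By that lemma and (\ref{eqSL}), the $\beta_i$ generate $S^R(\nu)$, the $\alpha_i$ generate $V_\nu/\mm_\nu$, and $n_i=\overline n_id_i$. Conditions 2) and 3) of the theorem now follow from Definition \ref{DefAdm}, since $d_i=1$ when $\overline n_i=\infty$.

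Conversely, suppose that $\beta_i\in S\subset\Gamma$ and $\alpha_i\in L$ satisfy 1), 2) and 3). If $\alpha_i=0$ or $\overline n_i=\infty$, then $d_i=1$, and we may replace $\alpha_i$ by $1$. Let $\overline L$ be an algebraic closure of $L$. The group algebra $\overline L[\Gamma]=\bigoplus_\gamma\overline Lz^\gamma$ is a domain, because $\Gamma$ is totally ordered. We define nonzero $t_i\in\overline Lz^{\beta_i}$ inductively. If $i=0$ or $\overline n_i=\infty$, put $t_i=z^{\beta_i}$. Otherwise, choose a Laurent monomial $U_i$ in $t_0,\ldots,t_{i-1}$ of degree $\overline n_i\beta_i$, and extract a root in $\overline L$ to find $t_i$ with
$$
t_i^{\overline n_i}=\alpha_iU_i.
$$
Let $A$ be the graded domain generated over $\kk$ by the $t_i$. Then $S(A)=S$. By Lemma \ref{LemDegree}, $L(A)=L$ and $n_i=\overline n_id_i$, so $\{t_i\}$ is admissible by 2) and 3). Theorem \ref{ThmConstr} and (\ref{eqSL}) give a valuation dominating $R$ with semigroup $S$ and residue field $L$. This half of the proof does not use completeness. \qed

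\section{Semigroups on an arbitrary regular local ring}\label{SecGeneral}

If $R$ is not complete, the algorithm may stop for lack of an extremal element. We deal with this possibility first, and then prove Theorem \ref{ThmB}.

\begin{Proposition}\label{PropStop}
Suppose that the algorithm of Section \ref{SecAlg} stops with $N_\Lambda<\infty$. Then either $t_0,\ldots,t_\Lambda$ generate $\gr_\nu(R)$, or there is $g\in R$ such that $t_0,\ldots,t_\Lambda,\inn_\nu(g)$ is admissible and generates $\gr_\nu(R)$.
\end{Proposition}

\begin{proof}
Put $N=N_\Lambda$, so that $N\notin D$, and let $B=\kk[t_0,\ldots,t_\Lambda]$. Take $M_m=P^{[m]}$ for $m<N$ in Lemma \ref{LemBasis}. By Lemma \ref{LemDegree}, the indices $\overline n_1,\ldots,\overline n_\Lambda$ are finite, so the ordered group $G=G(\beta_0,\ldots,\beta_\Lambda)$ is isomorphic to $\ZZ$.

If $\delta(f)=N$, then $\inn_\nu(f)\in B$ by 3) of Lemma \ref{LemBasis}, so $\nu(f)\in G$. These values have no maximum, so they are unbounded in $G$. By 1) of the lemma, every $M_m$ with $m>N$ lies in the prime ideal
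$$
\mathfrak p=\{f\in R\mid\nu(f)>\gamma\mbox{ for all }\gamma\in G\}.
$$
By 2) of the lemma, it follows that $\inn_\nu(h)\in B$ for all $h\notin\mathfrak p$.

If $\mathfrak p=(0)$, then $\gr_\nu(R)=B$. Otherwise $\mathfrak p$ has height one, since $x\notin\mathfrak p$, and so $\mathfrak p=gR$ for some $g$. Every nonzero element of $R$ has the form $g^sh$ with $h\notin\mathfrak p$, so $\gr_\nu(R)=B[\inn_\nu(g)]$. Since $\nu(g)$ exceeds every element of $G$, the element $\inn_\nu(g)$ is transcendental over $E_\Lambda$ by Lemma \ref{LemDegree}. The extended sequence is then admissible by 2) of Theorem \ref{ThmAlg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose that $\nu$ dominates $R$. By Theorem \ref{ThmAlg} and Proposition \ref{PropStop}, $\gr_\nu(R)$ is generated by a sequence $\{t_i\}_{i\in I}$ with $n_i<\infty$ and $\beta_{i+1}>n_i\beta_i$ for $1\le i<\Lambda$. The degrees $\beta_i$ generate $S^R(\nu)$, and they satisfy the required conditions since $\overline n_i\le n_i$. If $\Lambda=0$, we append $\beta_1=\beta_0$.

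Conversely, let $\{\beta_i\}$ be generators of $S$ as in the theorem. Suppose that $\overline n_i=1$ for some $i\ge1$. By repeated division with remainder,
$$
\beta_i=a_0\beta_0+\sum_{j=1}^{i-1}a_j\beta_j\qquad\mbox{with $a_0\in\ZZ$ and $0\le a_j<\overline n_j$ for $j\ge 1$}.
$$
The inequality (\ref{eqDigits}) holds with $\overline n_j$ in place of $n_j$, by the same induction, so $a_0>0$. Thus $\beta_i$ is in the semigroup generated by the earlier terms. We may therefore delete all such $\beta_i$. This changes neither $S$ nor the remaining indices, and the inequalities persist since $\beta_1<\beta_2<\cdots$. If only $\beta_0$ remains, append $\beta_1=\beta_0$. After renumbering, $\overline n_i>1$ for $1\le i<\Lambda$.

Put $\alpha_i=1$ for all $i$, except that $\alpha_\Lambda$ is an indeterminate over $\kk$ if $\Lambda<\infty$ and $\overline n_\Lambda<\infty$. Conditions 1), 2) and 3) of Theorem \ref{ThmA} then hold, with $L=\kk$ or $L=\kk(\alpha_\Lambda)$. The construction in Section \ref{SecComplete} gives a valuation dominating $R$ with semigroup $S$.
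\end{proof}

\end{document}
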